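\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\vcd}{vcd}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\cO}{\mathcal O}

\title[Calabi-Yau manifolds of arbitrary Picard number]{Automorphism groups of Calabi-Yau manifolds of arbitrary Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

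\begin{abstract}
Oguiso showed that a Calabi-Yau manifold of Picard number two has finite automorphism group unless its top intersection form is proportional to a power of a quadratic form. We extend this to every Picard number $\rho\ge 2$. The automorphism group, acting on the N\'eron-Severi lattice, has virtual cohomological dimension at most $\rho-2$, unless $\rho\le 4$ and the intersection form is proportional to a power of an anisotropic quadratic form. We also restrict the exceptions in a way that is new already for $\rho=2$: they have finite fundamental group, and in dimension below $16$ they are simply connected.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex and projective. As in \cite{Og14}, a {\it Calabi-Yau manifold} is a smooth variety $X$ with trivial canonical bundle and $h^1(\cO_X)=0$. It is {\it strict} if it is simply connected and $h^k(\cO_X)=0$ for $0<k<\dim X$. Hyperk\"ahler manifolds are simply connected and irreducible by convention, and they include K3 surfaces. We write $\NS(X)$ for the N\'eron-Severi group modulo torsion, $\rho=\rho(X)$ for its rank, and $\Aut(X)^*$ for the image of $\Aut(X)$ in ${\rm GL}(\NS(X))$.

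Let $X$ be a Calabi-Yau manifold of dimension $n$ with $\rho=2$. Oguiso \cite[Theorem 1.2]{Og14} proved that $\Aut(X)$ is finite unless $n$ is even and $X$ satisfies a {\it Fujiki relation}
$$(x^n)_X=c\,q(x)^{n/2}$$
for a real number $c$ and a quadratic form $q$ on $\NS(X)_\R$. This suggests:

\begin{question}\label{q1}
What is the corresponding statement for larger Picard numbers, and which manifolds can be exceptions to it?
\end{question}

Finiteness fails for $\rho\ge3$, so we measure the size of $\Aut(X)^*$ by its {\it virtual cohomological dimension} $\vcd$. This is the cohomological dimension of any torsion free subgroup of finite index. It equals $0$ for finite groups and $k$ for $\Z^k$. Our main result is:

\begin{theorem}\label{main}
Let $X$ be a Calabi-Yau manifold of dimension $n$ and Picard number $\rho\ge 2$. Then
$$\vcd \Aut(X)^*\le \rho-2\,,$$
unless both of the following hold.
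\begin{enumerate}
\item
The dimension $n$ is even, $\rho\le 4$, and $X$ satisfies a Fujiki relation in which $q$ is a rational form of signature $(1,\rho-1)$ with no non-trivial rational zero. The ample cone is a connected component of $\{q>0\}$.
\item
$X=Y^r/G$, where $Y$ is a hyperk\"ahler manifold or an even dimensional strict Calabi-Yau manifold, and $G$ is a finite group acting freely. Either $r=1$ and $X=Y$, or $\dim Y\ge4$ and $r$ is a composite number all of whose prime factors divide $\chi(\cO_Y)$.
\end{enumerate}
\end{theorem}

For $\rho=2$ the inequality says that $\Aut(X)$ is finite, so (1) contains Oguiso's theorem. Condition (2) gives finiteness criteria which make no reference to the intersection form:

\begin{corollary}\label{cor2}
Let $X$ be a Calabi-Yau manifold of dimension $n$ with $\rho=2$. Then $\Aut(X)$ is finite in each of the following cases:
\begin{enumerate}
\item $\chi(\cO_X)=0$, for instance if $n$ is odd or $\pi_1(X)$ is infinite;
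\item $n>2$ and the universal cover of $X$ has a K3 surface as a factor;
\item $X$ is not simply connected, $n<36$ and $n\ne 16,24,32$.
\end{enumerate}
If $\pi_1(X)$ is infinite, then $\Bir(X)$ is finite as well.
\end{corollary}

For larger Picard numbers we obtain:

\begin{corollary}\label{cor3}
Let $X$ be a Calabi-Yau manifold of dimension $n$.
\begin{enumerate}
\item If $\rho=3$ and $X$ satisfies no Fujiki relation, in particular if $n$ is odd, then $\Aut(X)$ is finite or contains $\Z$ with finite index.
\item If $\rho\ge3$, then every free abelian subgroup of $\Aut(X)$ has rank at most $\rho-2$.
\end{enumerate}
\end{corollary}

Neither the bound $\rho-2$ nor the bound $\rho\le4$ can be lowered:

\begin{proposition}\label{sharp}
\begin{enumerate}
\item There are K3 surfaces $X$ with $\vcd\Aut(X)^*=\rho-1$ for $\rho=2,3,4$, and with $\vcd\Aut(X)^*=\rho-2$ for $5\le\rho\le10$.
\item For all $n\ge5$ and $\rho=3,4,5$, there is an $n$-dimensional Calabi-Yau manifold $X$ with $\vcd\Aut(X)^*=\rho-2$.
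\end{enumerate}
\end{proposition}

The closest earlier results are the following. For $\rho=2$, Lazi\'c and Peternell \cite[Corollary 3.5, Theorem 3.7]{LP13} proved finiteness when $c_{n-1}(X)$ is numerically non-zero, and when $c_2(X)$ is represented by a positive form. Zhang \cite{Zh13} treated singular varieties with $\rho=2$. For $n=3$, Corollary (\ref{cor3})(1) is the main theorem of Lazi\'c, Oguiso and Peternell \cite{LOP17}, and threefolds with infinite fundamental group were studied by Oguiso and Sakurai \cite{OS01}. The inequality in Theorem (\ref{main}) fails exactly when $\Aut(X)$ acts cocompactly on the space of ample rays. The analogous condition for $\Bir(X)$ and the movable cone of a threefold is considered by Xu \cite{Xu26}.

We prove Theorem (\ref{main})(1) in Section 3, by comparing the orders of vanishing of $(x^n)_X$ and $(c_2(X).x^{n-2})_X$ along the boundary of the nef cone. The use of $c_2$ to constrain automorphisms is familiar from the work of Wilson \cite{Wi97} and from \cite{LP13}, \cite{LOP17}. The case $c_2=0$ is excluded by a theorem on flat manifolds due to Hiss and Szczepa\'nski \cite{HS91} and Lutowski \cite{Lu21}, which depends on the classification of finite simple groups. Theorem (\ref{main})(2) is proved in Section 4, where the main step concerns $2$-groups acting on Enriques surfaces. Sections 5 and 6 contain the corollaries and the examples.

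The best possible form of Theorem (\ref{main}) would be an affirmative answer to:

\begin{question}\label{q2}
Let $X$ be a Calabi-Yau manifold with $\rho\ge 2$ and $\vcd\Aut(X)^*>\rho-2$. Is $X$ hyperk\"ahler?
\end{question}

We do not settle this. In particular, it remains undecided here whether an even dimensional strict Calabi-Yau manifold with $n\ge4$ and $\rho=2$ can have infinitely many automorphisms. By Theorem (\ref{main}), strict Calabi-Yau manifolds with $\rho\le4$ are the only possible counterexamples to Question (\ref{q2}) in dimension below $16$. Remark (\ref{sixteen}) explains why our method stops at this dimension.

\section{Preliminaries.}

Let $X$ be a Calabi-Yau manifold of dimension $n$, and put $\Gamma=\Aut(X)^*$. The kernel of $\Aut(X)\to\Gamma$ is finite by \cite[Proposition 2.4]{Og14}. Let $\Amp(X)\subset\NS(X)_\R$ be the ample cone. Its closure is the nef cone. A {\it boundary class} will mean a non-zero real class which is nef but not ample.

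Fix an integral ample class $h$ and put $\ell(x)=(x.h^{n-1})_X$. The linear form $\ell$ is positive on all non-zero nef classes. Hence there are only finitely many integral nef classes on which $\ell$ is below a given bound. The set
$$\Omega=\{x\in\Amp(X)\,\vert\,(x^n)_X=1\}$$
meets each ample ray once. It is homeomorphic to $\R^{\rho-1}$ and is preserved by $\Gamma$.

\begin{proposition}\label{vcd}
We have $\vcd\Gamma\le\rho-1$. Equality holds if and only if $\Omega=\Gamma K$ for some compact set $K\subset\Omega$.
\end{proposition}

\begin{proof}
Let $K\subset\Omega$ be compact, and let $h_1,\dots,h_\rho$ be integral ample classes spanning $\NS(X)_\R$. Choose $c>0$ such that $cx-h_i$ is nef for all $x\in K$ and all $i$. If $\gamma\in\Gamma$ and $\gamma K\cap K\neq\emptyset$, then $\ell(\gamma h_i)\le c\max_K\ell$ for all $i$. This leaves finitely many $\gamma$, so $\Gamma$ acts properly discontinuously on $\Omega$.

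Being a subgroup of ${\rm GL}(\rho,\Z)$, the group $\Gamma$ has a torsion free subgroup $\Gamma'$ of finite index. Then $\Omega/\Gamma'$ is an aspherical manifold of dimension $\rho-1$ with fundamental group $\Gamma'$. The cohomological dimension of $\Gamma'$ is therefore at most $\rho-1$, with equality exactly when this manifold is compact \cite[Proposition VIII.8.1]{Br82}.
\end{proof}

We use three known theorems. The first is the Beauville-Bogomolov decomposition \cite{Be83a}, together with the description of automorphisms in \cite[Section 3]{Be83b}.

\begin{theorem}\label{bb}
There is a finite \'etale Galois cover $A\times Y_1\times\dots\times Y_r\to X$, where $A$ is an abelian variety and each $Y_i$ is a strict Calabi-Yau manifold or a hyperk\"ahler manifold. Every automorphism of this product is given by an automorphism of the variety $A$, a permutation $\pi$ of the indices, and isomorphisms $Y_i\to Y_{\pi(i)}$.
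\end{theorem}

The second follows from the existence of a Ricci-flat metric in every K\"ahler class \cite{Ya78}; see \cite[Chapter IV, Section 4]{Ko87}.

\begin{theorem}\label{yau}
If $X$ is not an \'etale quotient of an abelian variety, then $(c_2(X).x^{n-2})_X>0$ for all $x\in\Amp(X)$.
\end{theorem}

The third is \cite[Theorem 1]{Lu21}, which strengthens the main result of \cite{HS91}.

\begin{theorem}\label{flat}
Let a non-trivial finite group $G$ act freely on a compact real torus $A$ by affine maps, and suppose that $G$ contains no non-trivial translation. Then the $\Q[G]$-module $H_1(A,\Q)$ has at least two non-isomorphic simple submodules.
\end{theorem}

By a {\it fibration} we mean a surjective morphism from $X$ to a projective variety $B$ with $0<\dim B<n$.

\begin{proposition}\label{nofib}
Suppose that $X$ has no fibration. Then $G=\pi_1(X)$ is finite, and it permutes transitively the factors of the universal cover $Y_1\times\dots\times Y_r$.
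\end{proposition}

\begin{proof}
Take a cover as in Theorem (\ref{bb}), with Galois group $G$. There is a surjective morphism $X\to A/G$, so $\dim A$ is $0$ or $n$.

Suppose that $\dim A=n$. After dividing $A$ by the translations in $G$, we may assume that there are none. We have $G\ne 1$ because $h^1(\cO_X)=0$. By Theorem (\ref{flat}), some central idempotent $e\in\Q[G]$ acts on $H_1(A,\Q)$ neither as $0$ nor as the identity. Through the linear parts of the elements of $G$, a positive multiple of $e$ defines an endomorphism of $A$. Its image $A'$ is an abelian subvariety, different from $0$ and $A$, which is stable under all the linear parts. So $G$ acts on $A/A'$, and $X\to (A/A')/G$ is a fibration. This is a contradiction.

Hence $A$ is a point and $G=\pi_1(X)$. For each $G$-orbit $I\subset\{1,\dots,r\}$ there is a surjective morphism $X\to(\prod_{i\in I}Y_i)/G$. So there is only one orbit.
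\end{proof}

\section{Proof of Theorem (\ref{main}) (1).}

In this section and the next, we assume that $\rho\ge2$ and $\vcd\Gamma>\rho-2$. By Proposition (\ref{vcd}), there is a compact set $K\subset\Omega$ with $\Omega=\Gamma K$.

\begin{lemma}\label{bdry}
Every boundary class $x$ satisfies $(x^n)_X=0$, and no boundary class is rational. In particular, $X$ has no fibration.
\end{lemma}

\begin{proof}
For $0\le t\le1$ put $x_t=x+th$ and $v_t=(x_t^n)_X^{1/n}$. For $t>0$ write
$$x_t=v_t\,\gamma_t(y_t)\,,\qquad \gamma_t\in\Gamma\,,\quad y_t\in K\,.$$
Choose $c>0$ such that $cy-h$ is nef for all $y\in K$. Then $cx_t-v_t\gamma_t(h)$ is nef.

Suppose that $v_0>0$. Since $v_t\ge v_0$, the numbers $\ell(\gamma_t h)$ are bounded. So $\gamma_t(h)$ equals a fixed ample class $h'$ along some sequence $t\to0$. In the limit, $cx-v_0h'$ is nef. Then $x$ is ample, a contradiction. Thus $v_0=0$.

Suppose next that $x$ is rational. We may scale it to be integral. Then $\ell(\gamma_t^{-1}x)$ is a positive integer, whereas
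$$\ell(\gamma_t^{-1}x)\le\ell(\gamma_t^{-1}x_t)=v_t\,\ell(y_t)\longrightarrow 0\qquad(t\to0)\,.$$
This is again a contradiction. Finally, the pull-back of an ample divisor under a fibration would be a rational boundary class.
\end{proof}

\begin{lemma}\label{order}
The dimension $n=2m$ is even. For every boundary class $x$, the polynomial $((x+th)^n)_X$ vanishes at $t=0$ to order exactly $m$.
\end{lemma}

\begin{proof}
By Lemma (\ref{bdry}) and Proposition (\ref{nofib}), $\pi_1(X)$ is finite. Theorem (\ref{yau}) then shows that the continuous function
$$R(y)=\frac{(c_2(X).y^{n-2})_X}{(y^n)_X^{(n-2)/n}}$$
is positive on $\Amp(X)$. It is invariant under scaling and under $\Gamma$, so all its values are taken on $K$. Hence $R$ lies between two positive constants.

Let $x$ be a boundary class. Such a class exists because $\rho\ge2$. Let $a$ and $b$ be the orders of vanishing at $t=0$ of the non-zero polynomials
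$$((x+th)^n)_X\quad\text{and}\quad (c_2(X).(x+th)^{n-2})_X\,.$$
Lemma (\ref{bdry}) gives $a>0$. The coefficient of $t^{n-1}$ in the first polynomial is $n\ell(x)>0$, so $a<n$. As $t\to0^+$, the function $R(x+th)$ is asymptotic to a positive multiple of $t^{\,b-a(n-2)/n}$. The exponent must therefore vanish, that is,
$$\frac{2a}{n}=a-b\in\Z\,.$$
Since $0<a<n$, this forces $n=2a$.
\end{proof}

\begin{lemma}\label{fujiki}
There is a rational quadratic form $q$ of signature $(1,\rho-1)$ such that $(y^n)_X=(h^n)_X\,q(y)^m$. For $y\ne0$, we have $q(y)>0$ if and only if one of $\pm y$ is ample, and $q(y)=0$ if and only if one of $\pm y$ is a boundary class.
\end{lemma}

\begin{proof}
Define a rational linear form $\alpha$ and a rational quadratic form $q$ by
\begin{equation}\label{defq}
\alpha(y)=\frac{2\,\ell(y)}{(h^n)_X}\,,\qquad
m\,q(y)+\binom m2\alpha(y)^2=\binom n2\frac{(y^2.h^{n-2})_X}{(h^n)_X}\,.
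\end{equation}
Then $q(h)=1$, so the assertions about $y$ hold when $y\in\R h$.

Let $y\notin\R h$, and put
$$t_1=\min\{t\,\vert\, y+th \text{ is nef}\}\,,\qquad t_2=\max\{t\,\vert\, -(y+th)\text{ is nef}\}\,.$$
Both $y+t_1h$ and $-(y+t_2h)$ are boundary classes. Applying $\ell$ to their sum gives $t_1>t_2$. By Lemma (\ref{order}), each of $t_1$ and $t_2$ is a root of multiplicity $m$ of $((y+th)^n)_X$. This polynomial has degree $2m$, so
$$((y+th)^n)_X=(h^n)_X\,\bigl(t^2-(t_1+t_2)t+t_1t_2\bigr)^m\,.$$
Comparing the coefficients of $t^{n-1}$ and $t^{n-2}$ with (\ref{defq}), we find
$$\alpha(y)=-(t_1+t_2)\,,\qquad q(y)=t_1t_2\,.$$
Setting $t=0$ gives the Fujiki relation.

Now $q(y)>0$ if and only if $t_1<0$ or $t_2>0$, which means that $y$ or $-y$ is ample. Likewise $q(y)=0$ if and only if $y$ or $-y$ is a boundary class. If $\alpha(y)=0$, then $t_1=-t_2>0$ and $q(y)<0$. So $q$ is negative definite on a hyperplane, and its signature is $(1,\rho-1)$.
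\end{proof}

By Lemmas (\ref{bdry}) and (\ref{fujiki}), $q$ has no non-trivial rational zero. An indefinite rational form in five or more variables has such a zero by Meyer's theorem \cite[Chapter IV, Section 3.2]{Se73}. Hence $\rho\le4$. This proves Theorem (\ref{main})(1).

We record one consequence for later use.

\begin{lemma}\label{noinv}
The only $\Gamma$-invariant class in $\NS(X)_\R$ is $0$.
\end{lemma}

\begin{proof}
On the ample cone, $q(y)$ is the positive $m$-th root of $(y^n)_X/(h^n)_X$. So $q$ and its bilinear form $\langle\,,\rangle$ are $\Gamma$-invariant. If $d$ is an invariant class, then $\langle d,y\rangle/q(y)^{1/2}$ takes on $\Amp(X)$ only the values that it takes on $K$. It is therefore bounded, and so $\langle d,x\rangle=0$ for every boundary class $x$. These classes span $\NS(X)_\R$ and $q$ is non-degenerate. Thus $d=0$.
\end{proof}

\section{Proof of Theorem (\ref{main}) (2).}

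By Lemma (\ref{bdry}) and Proposition (\ref{nofib}), we can write
$$X=\tilde X/G\,,\qquad \tilde X=Y_1\times\dots\times Y_r\,,$$
where the finite group $G$ acts freely and permutes the factors transitively. All the factors are isomorphic to $Y:=Y_1$. Let $\Delta_i\subset\Aut(Y_i)$ be the group induced by the stabilizer of the index $i$ in $G$.

Since the $Y_i$ are simply connected, $\NS(\tilde X)=\bigoplus_i\NS(Y_i)$. Pulling back to $\tilde X$ and taking the first component gives an isomorphism
\begin{equation}\label{ns}
\NS(X)_\Q\simeq\NS(Y)_\Q^{\Delta_1}\,,\qquad x\mapsto x_Y\,.
\end{equation}
The other components are images of $x_Y$ under isomorphisms $Y\to Y_i$. Hence there is a constant $c>0$ such that, for all real classes $x$,
\begin{equation}\label{power}
(x^n)_X=c\,\bigl((x_Y^{\dim Y})_Y\bigr)^r\,.
\end{equation}

\begin{lemma}\label{even}
The dimension of $Y$ is even, and every prime factor of $\vert G\vert$ divides $\chi(\cO_Y)$. In particular, so does every prime factor of $r$.
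\end{lemma}

\begin{proof}
By (\ref{power}), the order of vanishing $m$ in Lemma (\ref{order}) is divisible by $r$. So $\dim Y=2m/r$ is even. Then $\chi(\cO_Y)$ is $2$ if $Y$ is strict, and $k+1$ if $Y$ is hyperk\"ahler of dimension $2k$. The second assertion follows from
$$\vert G\vert\,\chi(\cO_X)=\chi(\cO_Y)^r\,.$$
Finally, $r$ divides $\vert G\vert$ by transitivity.
\end{proof}

The next argument is the usual application of the holomorphic Lefschetz formula to free actions; compare \cite{Be83b}, \cite{OS11}, \cite{BNS11}.

\begin{lemma}\label{cycle}
If $r=1$, then $X=Y$. Moreover, $r$ is not a prime number.
\end{lemma}

\begin{proof}
A transitive permutation group of prime degree $r$ contains an $r$-cycle. Since $G$ acts freely, both assertions follow if we show that every $g\in G$ which acts on the indices as an $r$-cycle has a fixed point.

After identifying the factors with $Y$ by means of powers of $g$, we have
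$$g(p_1,\dots,p_r)=(u(p_r),p_1,\dots,p_{r-1})$$
for some $u\in\Aut(Y)$. The element $g$ preserves the holomorphic volume form of $\tilde X$, because $K_X$ is trivial. As $\dim Y$ is even, it follows that $u$ preserves the volume form of $Y$.

If $Y$ is strict, the holomorphic Lefschetz number of $u$ is therefore $2$. If $Y$ is hyperk\"ahler of dimension $2k$, this number is $1+\zeta+\dots+\zeta^k$, where $\zeta$ is the eigenvalue of $u$ on $H^2(\cO_Y)$ and $\zeta^k=1$. The sum is $k+1$ if $\zeta=1$ and is $1$ otherwise. In all cases $u$ has a fixed point $p$, and $g$ fixes $(p,\dots,p)$.
\end{proof}

It remains to show that $Y$ is not a K3 surface when $r>1$. This rests on the following proposition. Counting fixed points on an Enriques surface to compute the character of $H^2$, as we do in its proof, is a technique used by Mukai and Ohashi \cite{MO14}.

\begin{proposition}\label{enriques}
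Let $E$ be an Enriques surface and let $H\subset\Aut(E)$ be a finite $2$-group whose non-trivial elements have finitely many fixed points. If $N=H^2(E,\Q)^H$ has dimension at least $2$, then $N$ contains a non-zero class of square zero.
\end{proposition}

\begin{proof}
The space $N$ contains an ample class, so its signature is $(1,\dim N-1)$. Let $L$ be the $H$-invariant part of the unimodular lattice $H^2(E,\Z)/{\rm torsion}$. Every element of the dual lattice $L^*$ is the $H$-average of an integral class. So $L^*/L$ is killed by $\vert H\vert$, and $\det L=\pm2^k$ for some $k$.

Suppose first that $\dim N\ge3$. We use the Hasse-Minkowski theorem and the local criteria in \cite[Chapter IV]{Se73}. The space $N$ is isotropic over $\R$. It is isotropic over $\Q_p$ for odd $p$, because $L$ is unimodular at $p$. It is also isotropic over $\Q_2$. In dimension $3$ this follows from Hilbert reciprocity, in dimension $4$ from the fact that $\det L=-2^k$ is not a square in $\Q_2$, and in higher dimension it is automatic. So $N$ is isotropic over $\Q$.

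From now on $\dim N=2$. We have to show that $\vert\det N\vert$ is a square.

\smallskip
{\it Step 1: the determinant.} The stabilizer $H_p$ of a point $p$ acts freely on $T_pE\setminus\{0\}$. In particular, it contains at most one involution. Let $T\to E/H$ be the minimal resolution. The exceptional curves over the image of $p$ span a lattice whose determinant is, up to sign, the order of the first homology group of the link $S^3/H_p$ \cite{Mu61}. This group is the abelianization $H_p^{\rm ab}$.

The orthogonal complement of all exceptional curves in $H^2(T,\Q)$ is $N$, with its form divided by $\vert H\vert$. Such a scaling changes the determinant of a binary form by a square. Since the intersection lattice of $T$ is unimodular, $\vert\det N\vert$ agrees modulo squares with
$$\delta=\prod_{p}\vert H_p^{\rm ab}\vert\,,$$
where $p$ runs through representatives of the non-free orbits.

\smallskip
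{\it Step 2: the group.} Every automorphism of $E$ has holomorphic Lefschetz number $1$. So every element of $H$ has a fixed point. An isolated fixed point of an involution contributes $1/4$, so each involution in $H$ has exactly four fixed points. An element $g\ne1$ of $H$ permutes the four fixed points of the involution in $\langle g\rangle$, by a permutation of $2$-power order. Hence $\vert\Fix(g)\vert$ is $2$ or $4$.

Let $\Sigma$ be the set of elements with exactly two fixed points. By the topological Lefschetz formula, the trace of $g\neq1$ on $H^2(E,\Q)\simeq\Q^{10}$ is $\vert\Fix(g)\vert-2$. Averaging over a subgroup $H'\subset H$ gives
$$\dim H^2(E,\Q)^{H'}=2+\frac{8-2\,\vert\Sigma\cap H'\vert}{\vert H'\vert}\,.$$
Thus $\vert\Sigma\vert=4$. The same formula shows that $N$ does not change if we replace $H$ by the subgroup generated by $\Sigma$, and we do so.

The set $\Sigma$ contains no involution. It is stable under conjugation and under taking odd powers. So either $\Sigma$ consists of the generators of a cyclic group of order $8$, or $\Sigma=\{a^{\pm1},b^{\pm1}\}$ with $a$ and $b$ of order $4$.

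In the second case $a$ normalizes $\langle b\rangle$ and $b$ normalizes $\langle a\rangle$. Suppose that $a^2\ne b^2$. Then $H=\langle a\rangle\times\langle b\rangle$. The element $ab^2$ is not in $\Sigma$, so it fixes all four fixed points of its square $a^2$. The stabilizer of a fixed point of $a$ then contains the two involutions $a^2$ and $b^2$, which is impossible. Hence $a^2=b^2$ and $\vert H\vert=8$. So $H$ is the quaternion group or $\Z/4\times\Z/2$.

\smallskip
{\it Step 3: the three cases.} Let $H=\langle g\rangle$ be cyclic of order $8$. Then $g$ has two fixed points, while $g^2$ and $g^4$ have four. The non-free orbits have stabilizers of orders $8$, $8$ and $4$. So $\delta=256$.

Let $H$ be the quaternion group. All points with non-trivial stabilizer lie in $\Fix(a^2)$, and all four of them are fixed by $ab\notin\Sigma$. Each of their stabilizers is $\langle ab\rangle$ or $H$. Both groups have abelianization of order $4$, so $\delta$ is a power of $4$.

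Let $H\simeq\Z/4\times\Z/2$. Since $H$ has three involutions, it fixes no point. So $\Fix(a)$ and $\Fix(b)$ are disjoint. They exhaust $\Fix(a^2)$ and form two orbits with stabilizers of order $4$. The four fixed points of each of the other two involutions form one orbit with stabilizer of order $2$. So $\delta=64$.

In each case $\delta$ is a square, as required.
\end{proof}

\begin{lemma}\label{k3}
If $r>1$, then $Y$ is not a K3 surface.
\end{lemma}

\begin{proof}
Suppose that $Y$ is a K3 surface and $r>1$. By Lemma (\ref{even}), $G$ is a non-trivial $2$-group. Let $z\in G$ be a central involution. By transitivity, $z$ fixes either all indices or none. In the latter case $z$ exchanges the factors in pairs, acting on each pair as $(p,p')\mapsto(\varphi^{-1}(p'),\varphi(p))$ for an isomorphism $\varphi$. Then $z$ has a fixed point, which is impossible.

So $z=(z_1,\dots,z_r)$ with $z_i\in\Aut(Y_i)$. Since $z$ is central, the $z_i$ are conjugate to each other under isomorphisms between the factors. Since $z$ has no fixed point, neither has $z_1$. Thus $E=Y/\langle z_1\rangle$ is an Enriques surface. As $z_1$ is central in $\Delta_1$, the $2$-group $H=\Delta_1/\langle z_1\rangle$ acts faithfully on $E$.

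Let $D_i\subset Y_i$ be the union of the curves which are fixed pointwise by some non-trivial element of $\Delta_i$, and put $D=\sum_i{\rm pr}_i^*D_i$. By Theorem (\ref{bb}), the divisor $D$ is preserved by the normalizer of $G$ in $\Aut(\tilde X)$. Every automorphism of $X$ lifts to this normalizer. So the class of $D$ is the pull-back of a $\Gamma$-invariant class in $\NS(X)_\Q$, and Lemma (\ref{noinv}) gives $D=0$. A point of $Y$ lying over a fixed point of an element of $H$ is fixed by one of the two lifts of that element. Hence the non-trivial elements of $H$ have finitely many fixed points.

We have $H^2(E,\Q)=\NS(E)_\Q$. So (\ref{ns}) identifies $H^2(E,\Q)^H$ with $\NS(X)_\Q$, which has dimension at least $2$. By Proposition (\ref{enriques}) and (\ref{power}), there is a non-zero rational class $x$ with $(x^n)_X=0$. This contradicts Theorem (\ref{main})(1).
\end{proof}

Theorem (\ref{main})(2) follows from Lemmas (\ref{even}), (\ref{cycle}) and (\ref{k3}).

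\begin{remark}\label{sixteen}
The case $r=4$ cannot be excluded without new information on the factor $Y$. Let $Y$ be an even dimensional strict Calabi-Yau manifold with a fixed point free involution $\iota$. The quaternion group $Q_8$ acts on the basis $1,i,j,k$ of the quaternions by signed permutations, each with an even number of minus signs. Replacing each minus sign by $\iota$ defines an action on $Y^4$ which preserves the volume form. The action is free, because the only involution acts as $(\iota,\iota,\iota,\iota)$.

So $X=Y^4/Q_8$ is a Calabi-Yau manifold with $\NS(X)_\Q\simeq\NS(Y)_\Q^{\iota}$, on which the centralizer of $\iota$ acts diagonally. If there were a fourfold $Y$ for which $Y/\langle\iota\rangle$ has Picard number two and infinite automorphism group, then $X$ would be an exception of dimension $16$.
\end{remark}

\section{Proof of Corollaries (\ref{cor2}), (\ref{cor3}).}

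We begin with Corollary (\ref{cor2}). Suppose that $\rho=2$ and $\Aut(X)$ is infinite. Then $\Gamma$ is infinite and $\vcd\Gamma>0$, so $X$ is as in Theorem (\ref{main})(2). In particular,
$$\chi(\cO_X)=\chi(\cO_Y)^r/\vert G\vert>0\,.$$
On the other hand, $\chi(\cO_X)$ vanishes for odd $n$ by Serre duality, and for infinite $\pi_1(X)$ by Theorem (\ref{bb}). This proves (1). If $Y$ is a K3 surface, then $X=Y$, which proves (2).

For (3), suppose that $X$ is not simply connected, so that $r>1$. If $Y$ is strict, then $r\ge4$ is a power of $2$. So $n=r\dim Y$ is a multiple of $8$ and $n\ge16$. If $Y$ is hyperk\"ahler of dimension $2k\ge4$, then $r$ is composite and its prime factors divide $k+1$. The only such pair with $n=2kr<36$ is $(k,r)=(3,4)$, which gives $n=24$. This proves (3).

Finally, if $\pi_1(X)$ is infinite, then $X$ has a fibration by Proposition (\ref{nofib}). The pull-back of an ample divisor is nef and not big, so it spans a rational boundary ray of the movable cone. For $\rho=2$, this implies that $\Bir(X)$ is finite by \cite[Proposition 3.1(3), Corollary 2.6]{Og14}.

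\smallskip
We turn to Corollary (\ref{cor3})(1). By Theorem (\ref{main}), a torsion free subgroup $\Gamma'\subset\Gamma$ of finite index has cohomological dimension at most $1$. It is therefore free, by the theorem of Stallings and Swan \cite{Sw69}. Suppose that its rank is at least $2$. Then its Zariski closure in ${\rm GL}(3,\C)$ has a non-solvable Lie algebra. So the polynomial $P(x)=(x^n)_X$ is annihilated by a subalgebra isomorphic to $\mathfrak{sl}_2(\C)$.

If this subalgebra acts irreducibly on $\C^3$, its ring of invariants is generated by a non-degenerate quadratic form. Then $P$ is a multiple of a power of this form. The form can be scaled to be real because $P$ is real, and we obtain a Fujiki relation, contrary to the hypothesis. Otherwise $\C^3$ is the sum of the standard and the trivial representation. Then $P$ is a multiple of a power of a linear form, which again can be taken real. A non-zero real class $y$ in its kernel satisfies
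$$(y.h^{n-1})_X=(y^2.h^{n-2})_X=0\,,$$
contrary to the Hodge index theorem. Hence $\Gamma'$ is trivial or infinite cyclic. Since $\Aut(X)\to\Gamma$ has finite kernel, (1) follows.

For (2), a free abelian subgroup of $\Aut(X)$ embeds in $\Gamma$, so its rank is at most $\vcd\Gamma$. We may therefore assume that $\vcd\Gamma>\rho-2$. By Section 3, $\Gamma$ then acts properly and cocompactly by isometries on the real hyperbolic space $\Omega$. Such a group does not contain $\Z^2$. So the rank is at most $1\le\rho-2$.

\section{Proof of Proposition (\ref{sharp}).}

For $2\le k\le10$, let $L_k$ be the lattice of rank $k$ with quadratic form
$$4\,(7x_1^2-x_2^2-\dots-x_k^2)\,.$$
It is even of signature $(1,k-1)$. By \cite[Corollary 2.9]{Mo84}, there is a K3 surface $S_k$ with $\NS(S_k)\simeq L_k$. There is no class of square $-2$. So the Torelli theorem \cite{PSS71} shows that $\Aut(S_k)^*$ has finite index in ${\rm O}(L_k)$.

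Let $k\le4$. Then $L_k$ has no non-zero isotropic vector, since $7x^2$ is not a sum of three squares for any integer $x\ne0$. The arithmetic group $\Aut(S_k)^*$ therefore acts cocompactly on the hyperbolic space $\Omega$. By Proposition (\ref{vcd}), its virtual cohomological dimension is $k-1$.

Let $k\ge5$. Then $L_k$ has a non-zero isotropic vector, and its stabilizer in ${\rm O}(L_k)$ contains $\Z^{k-2}$. So $\vcd\Aut(S_k)^*\ge k-2$, and equality holds by Theorem (\ref{main}). This proves (1).

For (2), let $Z\subset{\mathbf P}^{n-1}$ be a smooth hypersurface of degree $n\ge5$. It is a Calabi-Yau manifold of dimension $n-2$ and Picard number $1$. For $\rho=3,4,5$, the product $X=S_{\rho-1}\times Z$ is a Calabi-Yau manifold of dimension $n$ and Picard number $\rho$. The group $\Aut(X)^*$ contains $\Aut(S_{\rho-1})^*$, so $\vcd\Aut(X)^*\ge\rho-2$. Since $X$ has a fibration, Lemma (\ref{bdry}) shows that equality holds.

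\end{document}
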